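# A short proof that the block maxima and peak-over-threshold second order conditions determine each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Volgushev and Zou determined when the multivariate second order condition for the peak-over-threshold method implies the one for block maxima, and conversely. We give a short elementary proof of their full theorem that treats both directions at once. When the two approximation errors are evaluated at the same point of the unit cube, the copula cancels. What remains is a chord slope of a convex function, which lies between the tangent slopes at its endpoints. The argument also settles the case of perfect tail dependence at every rate of convergence.

## 1. The theorem

Operations on vectors are componentwise, $\mathbf 1=(1,\dots,1)$, and $r\to\infty$ through real values. Let $C$ be a $d$-variate copula in the domain of attraction of an extreme-value copula:

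$$
C(u^{1/r})^r\to C_\infty(u),\qquad C_\infty(e^{-x})=e^{-L(x)},\qquad x\in[0,\infty)^d .
$$

The stable tail dependence function $L$ is convex, homogeneous of degree one, nondecreasing and Lipschitz, and $L(x)\ge L_\vee(x):=\max_j x_j$. These standard properties are immediate from the representation $L(x)=\mathbb E\max_j x_jZ_j$ with $Z_j\ge0$ and $\mathbb E Z_j=1$; see [4, Section 2]. We use nothing else from extreme value theory.

**The two conditions.** The peak-over-threshold error and the relative block maxima error are

$$
P_r(x)=r\{1-C(\mathbf 1-x/r)\}-L(x),\qquad
B_r(x)=\frac{C(e^{-x/r})^r}{C_\infty(e^{-x})}-1 ,
$$

the first being defined once $r\ge\max_j x_j$. Say that $E\in\{P,B\}$ *has the expansion* $(\alpha,T)$ if $0<\alpha(r)\to0$, $T\not\equiv0$, and

$$
E_r/\alpha(r)\to T\quad\text{uniformly on bounded subsets of }[0,\infty)^d .
$$

The function $T$ is then continuous, as a locally uniform limit of continuous functions.

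Condition $(\mathrm{SO})_p$ of [1] says that $P$ has an expansion $(\alpha_p,S_p)$.

Condition $(\mathrm{SO})_b$ of [1] says that, for some positive $\alpha_b\to0$, the quotient $\{C(u^{1/r})^r-C_\infty(u)\}/\alpha_b(r)$ converges on $[0,1]^d$ to a non-null function $S_b$, uniformly on each $[\delta,1]^d$ with $\delta>0$. The numerator vanishes if some $u_j=0$, and $C_\infty$ is bounded away from zero on $[\delta,1]^d$. So $(\mathrm{SO})_b$ says exactly that $B$ has the expansion $\big(\alpha_b,\ S_b(e^{-x})/C_\infty(e^{-x})\big)$.

**The two derivatives.** For $t\neq0$ with $x+tx^2\ge0$, put

$$
\Delta_t(x)=\frac{L(x+tx^2)-L(x)}{t},\qquad
\Gamma_1=\lim_{t\downarrow0}\Delta_t,\qquad
\Gamma_2=\lim_{t\uparrow0}\Delta_t .
$$

Since $L$ is Lipschitz, $\Delta_t(x)$ is bounded for bounded $x$, uniformly in $t$. Since $L$ is convex, $\Delta_t(x)$ is nondecreasing in $t$. Hence the limits exist, and

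$$
\Delta_{-t}\le\Gamma_2\le\Gamma_1\le\Delta_t\qquad(t>0). \tag{1}
$$

**Theorem** (Bücher, Volgushev and Zou [1, Theorem 2.6]). *Let $(E,F,\Gamma)$ be either $(P,B,\Gamma_2)$ or $(B,P,\Gamma_1)$. Suppose that $E$ has the expansion $(\alpha,T)$ and that $2r\alpha(r)\to c\in[0,\infty]$.*

*(i) If $c=\infty$, then $F$ has the expansion $(\alpha,-T)$.*

*(ii) If $c=0$ and $L\ne L_\vee$, then $F$ has an expansion if and only if $\Gamma$ is continuous. In that case it has the expansion $\big(\tfrac1{2r},\,\Gamma-L^2\big)$.*

*(iii) If $0<c<\infty$ and $\Gamma$ is continuous, then $F$ has the expansion*

$$
\Big(\alpha(r)+\tfrac1{2r},\ \ \lambda(\Gamma-L^2)-(1-\lambda)T\Big),\qquad \lambda=\frac1{1+c},
$$

*provided that the second entry is not the null function.*

The two choices of $(E,F,\Gamma)$ are parts (a) and (b) of the statement in [1]. That statement also takes $\alpha$ to be regularly varying, which we do not need.

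## 2. Earlier work and what is new

The univariate counterpart of the theorem is due to Drees, de Haan and Li [2, Corollary A.1]. Bounds on the rate of convergence of multivariate maxima, without the limit functions, are known from comparing $C$ with the generalized Pareto copula $G(v)=1-L(\mathbf 1-v)$; see [3, Theorem 5.5.5] and [4, Section 6]. The only proof of the theorem itself that I know is the one in [1].

The proof below replaces each of the three main parts of that proof.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Relate $P$ and $B$ | Second order expansion of $\log C$, followed by a separate calculation for each direction | One exact cancellation, (5), for both directions |
| Obtain uniform convergence | A lemma based on Dini's theorem | The chord inequality (8) |
| Show $\Gamma\not\equiv L^2$ | Almost everywhere differentiability of convex functions, Euler's identity, and a limit along points of differentiability | The identity $\mathbf 1^2=\mathbf 1$ |

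From [1] we keep the change of variables (2), the monotonicity (1), and the idea of testing non-nullity near $\mathbf 1$. The quantity $K$ below equals $r\{G(v)-C_\infty(v)\}$, the rescaled gap between the two limit models.

The proof also gives three additions to the theorem, stated in Section 4.

## 3. Proof

Put $h=1/(2r)$. Write a point $v\in(0,1]^d$ in two ways:

$$
v=e^{-x/r}=\mathbf 1-y/r .
$$

Either $x$ or $y$ may serve as the free variable. We have $y\le x$, and $x\le 2y$ once $r\ge2\max_j y_j$. All $o$ and $O$ terms below are uniform for bounded $x$, or equivalently for bounded $y$. Taylor's formula gives

$$
y=x-hx^2+O(h^2),\qquad x=y+hy^2+O(h^2). \tag{2}
$$

Thus $f(x)=f(y)+o(1)$ for every continuous $f$ on $[0,\infty)^d$, and we may omit the argument of such a function.

We always evaluate $B=B_r(x)$ at $x$ and $P=P_r(y)$ at $y$. In both directions the hypothesis then reads $E=\alpha\{T+o(1)\}$, with $\alpha/h\to c$.

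**Step 1: a chord slope.** Define two quantities that depend on $C$ only through $L$:

$$
K=r\{1-e^{-L(x)/r}\}-L(y),\qquad Q=\frac{L(x)-L(y)}{h}.
$$

Expanding the exponential gives

$$
K/h=Q-L(x)^2+O(h). \tag{3}
$$

Since $L$ is Lipschitz, the two formulas in (2) give

$$
Q=\Delta_{-h}(x)+O(h)=\Delta_h(y)+O(h). \tag{4}
$$

In particular $Q=O(1)$ and $K=O(h)$.

**Step 2: the copula cancels.** Let $q=C(v)/C_\infty(v)$. By homogeneity, $C_\infty(v)=e^{-L(x)/r}$. The definitions therefore give the exact identities

$$
B=q^r-1,\qquad K-P=r\{C(v)-C_\infty(v)\}=e^{-L(x)/r}\,r(q-1). \tag{5}
$$

Since $E$ and $K$ are $o(1)$, at least one of $B$ and $K-P$ is $o(1)$. Either way (5) forces $r\log q=o(1)$, and then each of $B$ and $K-P$ equals $\{1+o(1)\}\,r\log q$. Hence $B=\{1+o(1)\}(K-P)$. Solving for $F$, whichever of $B$ and $P$ it is, we obtain

$$
F=K-\alpha T+o(\alpha+|K|). \tag{6}
$$

**Step 3: the three cases.** If $c=\infty$, then $K=O(h)=o(\alpha)$, and (6) is assertion (i).

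Now let $c<\infty$, and put $H=\Gamma-L^2-cT$. By (3) and (6),

$$
F/h=Q-L^2-cT+o(1). \tag{7}
$$

*Continuity of $\Gamma$ is sufficient.* By (1) and (4),

$$
\Gamma(y)-O(h)\le Q\le\Gamma(x)+O(h). \tag{8}
$$

If $\Gamma$ is continuous, this gives $Q=\Gamma+o(1)$. So $F_r/h\to H$ uniformly on bounded sets. Since $h/(\alpha+h)\to\lambda$ and $\lambda c=1-\lambda$, assertion (iii) follows.

The "if" part of (ii), with the stated expansion, follows once we show that $H=\Gamma-L^2$ is non-null. Let $\theta=L(\mathbf 1)$. Monotonicity and homogeneity give $L_\vee\le L\le\theta L_\vee$, so $L\neq L_\vee$ implies $\theta>1$. Since $\mathbf 1^2=\mathbf 1$, homogeneity also gives $\Delta_t(\mathbf 1)=\theta$. Hence $H(\mathbf 1)=\theta-\theta^2\ne0$.

*Continuity of $\Gamma$ is necessary.* By (4), $Q\to\Gamma_2(x)$ when $x$ is held fixed, and $Q\to\Gamma_1(y)$ when $y$ is held fixed. So in both directions (7) gives $F_r/h\to H$ pointwise, whether or not $\Gamma$ is continuous.

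Suppose that $F$ has some expansion $(\beta,U)$. Evaluating at a point $z$ with $U(z)\ne0$ shows that $\beta/h\to\kappa:=H(z)/U(z)$. Therefore $H=\kappa U$ everywhere, and $\Gamma=\kappa U+L^2+cT$ is continuous. This completes the proof of (ii), and of the theorem. $\qquad\blacksquare$

## 4. Three additions

**Corollary.**

*(a) If $L=L_\vee$, then $P$ has the expansion $(\alpha,T)$ if and only if $B$ has the expansion $(\alpha,-T)$. No condition on the rate $\alpha$ is needed.*

*(b) Under the hypotheses of the theorem with $0<c<\infty$, if $F$ has an expansion, then $\Gamma$ is continuous. So the continuity assumption in (iii) is necessary.*

*(c) If one of $\Gamma_1,\Gamma_2$ is continuous, then $\Gamma_1=\Gamma_2$. So the continuity assumptions in the two directions of the theorem are the same assumption.*

*Proof.* (a) The increasing map $s\mapsto r(1-e^{-s/r})$ commutes with maxima, so $K=0$ identically. Now apply (6), whose derivation did not use the existence of $c$.

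(b) The necessity argument in Step 3 used only $c<\infty$.

(c) Relations (4) and (8) involve only $L$, and by (1) the inequality (8) holds for both $\Gamma_1$ and $\Gamma_2$. If $\Gamma_i$ is continuous, then $Q=\Gamma_i+o(1)$. Holding first $x=z$ and then $y=z$ fixed gives $\Gamma_2(z)=\Gamma_i(z)=\Gamma_1(z)$. $\qquad\blacksquare$

The discussion following Theorem 2.6 in [1] states (a) under the extra assumption $r^2\alpha(r)\to\infty$, and suggests higher order expansions for faster rates. Part (a) shows that none are needed.

Such faster rates do occur. For $k>1$ and $s,t\in[0,1]$, let

$$
D(s,t)=\min(s,t)-\tfrac1k\min(s,t)^k+\tfrac1k(st)^k .
$$

This is the distribution function of the measure with mass $(1-w^{k-1})\,dw$ at the diagonal points $(w,w)$ plus the planar density $k(st)^{k-1}$. Its margins are uniform, so $D$ is a copula. Let $C$ be its survival copula, so that $1-C(1-s,1-t)=s+t-D(s,t)$. Then $L=L_\vee$ and

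$$
P_r(x)=\tfrac1k\,r^{1-k}\big\{\min(x_1,x_2)^k-r^{-k}(x_1x_2)^k\big\}.
$$

By (a), $B$ has the expansion $\big(r^{1-k},\,-\min(x_1,x_2)^k/k\big)$. For $k\ge3$ this is covered neither by the theorem nor by the remark in [1].
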